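\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\op}{o_{\mathbb P}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\title{Cluster tails and Gaussian fluctuations\\ for near-critical hypercube percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bond percolation on the hypercube $\{0,1\}^m$ shares its critical window and the size of its emerging giant with the Erd\H{o}s--R\'enyi random graph. Write $V=2^m$. Van der Hofstad and Nachmias showed that at $p=p_c(1+\eps)$, with $V^{-1/3}\ll\eps\ll1$, the largest cluster has about $2\eps V$ vertices, and they asked for a central limit theorem.

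We prove this central limit theorem in the entire range of $\eps$, on the scale $\sqrt{2V/\eps}$. We also determine the exponential rate of the upper tail of the largest cluster below, inside and above the critical window. In particular, a critical cluster with $AV^{2/3}$ or more vertices exists with probability $\exp(-(\frac18+o(1))A^3)$ whenever $1\ll A\ll V^{1/3}$. Both results come from an exponential tilt of the cluster exploration.
\end{abstract}

\noindent{\bf MSC2020 subject classification.} 60K35, 05C80, 60F05, 60F10.

\section{Introduction}

The largest component $\CC_1$ of the Erd\H{o}s--R\'enyi random graph $G(n,p)$ has size of order $n^{2/3}$ when $np=1+O(n^{-1/3})$, and Aldous \cite{Ald} identified its scaling limit. Above this window it becomes a giant whose size is concentrated. The following theorem describes how it deviates from its typical size in the two regimes.

\begin{Theorem}[Pittel \cite{Pit}; Pittel and Wormald \cite{PW}]\label{thm-ER}
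{\rm(a)} For $p=(1+\lambda n^{-1/3})/n$ with $\lambda$ fixed,
\[
\lim_{n\to\infty}\PP(|\CC_1|>An^{2/3})=\Theta(A^{-3/2})\,\e^{-A(A-2\lambda)^2/8},\qquad A\to\infty .
\]
{\rm(b)} Let $p=(1+\eps)/n$ with $n^{-1/3}\ll\eps\ll1$, and let $z>0$ solve $1-z=\e^{-(1+\eps)z}$. Then $(|\CC_1|-zn)/\sqrt{2n/\eps}$ is asymptotically standard normal.
\end{Theorem}

Both parts can be understood by exploring components one vertex at a time. Bollob\'as and Riordan \cite{BR} proved (b) in this way, Puhalskii \cite{Puh} obtained moderate deviation principles, and De Ambroggio and Roberts \cite{DR} treated the critical tail on random regular graphs. Van der Hofstad, Kliem and van Leeuwaarden \cite{HKL} found the analogue of (a) for power-law inhomogeneous random graphs. Their key idea is that the survival of an exploration for an unusually long time is governed by its terminal value, and that this value can be analysed under an exponential tilt which makes survival typical.

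In all these models the vertices have no geometry, and the drift of the exploration is explicit. The purpose of this paper is to carry the idea of \cite{HKL} over to the hypercube, where the critical value is only defined implicitly and the drift depends on the shape of the explored set.

\subsection{Percolation on the hypercube}

Let $Q=\{0,1\}^m$ and $V=2^m$, and write $x\sim y$ when $x$ and $y$ differ in one coordinate. Under $\PP_p$ each edge is open independently with probability $p$. Let $\CC(x)$ be the vertex set of the open cluster of $x$, and put $\CC(R)=\bigcup_{x\in R}\CC(x)$. The two largest clusters are $\CC_1$ and $\CC_2$. Set
\[
\tau_p(x,y)=\PP_p(y\in\CC(x)),\qquad \chi(p)=\EE_p|\CC(x)|,\qquad
\nabla_p(x,y)=\sum_{u,v}\tau_p(x,u)\tau_p(u,v)\tau_p(v,y).
\]
Following Borgs, Chayes, van der Hofstad, Slade and Spencer \cite{B1}, define $p_c$ by $\chi(p_c)=\lambda_0V^{1/3}$, where $\lambda_0>0$ is a sufficiently small constant.

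Limits are as $m\to\infty$, and parameters may depend on $m$ unless they are called fixed. We write $a\ll b$ when $a/b\to0$, and $X=\op(b)$ when $X/b\to0$ in probability. An event holds \emph{whp} when its probability tends to one.

\subsection{The phase transition}

Ajtai, Koml\'os and Szemer\'edi \cite{AKS} located the transition at $p\approx1/m$, and Bollob\'as, Kohayakawa and {\L}uczak \cite{BKL} studied it more closely. We rely on the following two later results.

\begin{Theorem}[Critical value and subcritical phase \cite{B1,B2,B3,HS}]\label{thm-sub}
{\rm(a)} $p_c=1/(m-1)+O(m^{-3})$.\\
{\rm(b)} There is a constant $C$ such that $\nabla_p(x,y)\le C/m+C\chi(p)^3/V$ for all $x\ne y$ and $p\le p_c$.\\
{\rm(c)} If $V^{-1/3}\ll\eta\ll1$, then $\chi(p_c(1-\eta))=(1+o(1))/\eta$.
\end{Theorem}

\begin{Theorem}[The emerging giant {\cite[Theorem 1.1]{HN}}]\label{thm-LLN}
Let $p=p_c(1+\eps)$ with $V^{-1/3}\ll\eps\ll1$. Then $|\CC_1|=(2+\op(1))\eps V$ and $|\CC_2|=\op(\eps V)$.
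\end{Theorem}

A central limit theorem in the regime of Theorem \ref{thm-LLN} is among the open problems listed in \cite{HN}.

As for tails, the tree-graph inequalities of Aizenman and Newman \cite{AN} give $\PP_{p_c}(|\CC_1|\ge AV^{2/3})\le C\e^{-cA}$. Blanc-Renaudie, Broutin and Nachmias \cite{BBN} proved that the critical clusters have the Erd\H{o}s--R\'enyi scaling limit. This transfers Theorem \ref{thm-ER}(a) to the hypercube when $A$ diverges at some unspecified slow rate. Far from criticality, at $p=c/m$ with $c>1$ fixed, large deviation estimates appear in \cite{ADLZ}. We know of no earlier result giving the exact rate in a prescribed range near $p_c$.

\subsection{Main results}

The first theorem shows that the exponent in Theorem \ref{thm-ER}(a) is exact on the hypercube at all sizes between the critical scale and the volume. The parameter $\eps$ may have either sign.

\begin{Theorem}[Upper tail of the largest cluster]\label{thm-tail}
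Let $p=p_c(1+\eps)$, and let $s$ be an integer, where
\begin{equation}\label{range}
\eps\to0,\qquad V^{2/3}\ll s\ll V,\qquad \limsup_{m\to\infty}\,2\eps V/s<1.
\end{equation}
Then
\[
\PP_p(|\CC_1|\ge s)=\exp\Big(-(1+o(1))\frac{s(s-2\eps V)^2}{8V^2}\Big).
\]
In particular, if $\eps=O(V^{-1/3})$ and $1\ll A\ll V^{1/3}$, then $\PP_p(|\CC_1|\ge AV^{2/3})=\e^{-(1/8+o(1))A^3}$.
\end{Theorem}

The second theorem answers the question of van der Hofstad and Nachmias.

\begin{Theorem}[Central limit theorem for the emerging giant]\label{thm-CLT}
Let $p=p_c(1+\eps)$ with $V^{-1/3}\ll\eps\ll1$, and let $\mu$ be a median of $|\CC_1|$. Then
\[
\frac{|\CC_1|-\mu}{\sqrt{2V/\eps}}\ \stackrel{d}{\longrightarrow}\ \mathcal N(0,1).
\]
\end{Theorem}

Theorem \ref{thm-tail} does not identify a prefactor, and Theorem \ref{thm-CLT} makes no claim about moments. The proof of Theorem \ref{thm-tail} applies to any sequence of transitive graphs of degree $m\to\infty$ for which $mp_c\to1$ and Theorems \ref{thm-sub}(b,c) and \ref{thm-LLN} hold. Its upper bound does not need Theorem \ref{thm-LLN}.

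The lower tail can be much heavier. For $m^{-1/3}\ll\eps\ll1$, all edges in one coordinate direction are closed with probability at least $\e^{-V/m}=\e^{-o(\eps^3V)}$. By Theorem \ref{thm-LLN} in dimension $m-1$, this halves the largest cluster.

\paragraph{A random walk with parabolic drift.}
The following heuristic explains both theorems. On the complete graph with $V$ vertices, the number of active vertices after $s$ steps is roughly $M_s+\eps s-s^2/(2V)$, where $M$ is a centred walk with steps of variance one. This is positive when $M_s>\theta s$, where
\begin{equation}\label{theta}
\theta=\frac{s}{2V}-\eps .
\end{equation}
Tilting $M$ by $\theta$ costs $\e^{-\theta^2s/2}$, which is the expression in Theorem \ref{thm-tail}. Without a tilt, the walk returns to zero near time $2\eps V+M_{2\eps V}/\eps$, which has variance $2V/\eps$. On the hypercube $\theta$ may be exponentially small in $m$, far smaller than the corrections to the drift caused by short cycles. We therefore need a substitute for this walk.

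\section{Overview of the proofs}

The substitute gives each tested edge a weight, namely its influence on the cluster size at a slightly subcritical parameter. These weights absorb the effect of short cycles. The argument then has three parts:
\begin{itemize}
\item[(i)] Whatever its shape, the explored set reduces the weights at least as much as it would on the complete graph. Tilting then gives Theorem \ref{thm-tail}.
\item[(ii)] The complement of the giant is uniformly subcritical. This bounds the variance of any limit law of the rescaled giant by one.
\item[(iii)] A small tilt shifts the giant as far as this variance permits. Hence the Cram\'er--Rao inequality is an equality in the limit, which forces the limit to be Gaussian.
\end{itemize}

Several tools are borrowed. Changing $p$ on the explored edges only goes back to Newman \cite{New}; see also \cite{DM}. The lower bound on pivotal probabilities through the triangle diagram is from \cite{AN}. A slightly subcritical reference point is also used in \cite{BBN}. The comparison with non-backtracking walk is from \cite{HN}, and the sprinkling in Section \ref{sec-large} follows \cite{AKS,BKL}. Part (iii) is in the spirit of Le Cam's third lemma \cite{vdV}. For Russo's formula and the BK and Harris inequalities, see \cite{Gri}.

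\subsection{The exploration and its tilting}

\paragraph{Percolation off a set.}
For $S\subseteq Q$, let $\CC^S(x)$ be the cluster of $x$ after the vertices of $S$ are deleted. It is empty if $x\in S$. Put
\[
\chi^S_p(x)=\EE_p|\CC^S(x)|,\qquad \bar\chi^S_p=\frac1V\sum_{x\in Q}\chi_p^S(x),\qquad \hat\chi_p^S=\max_{x\in Q}\chi_p^S(x).
\]
These are non-increasing functions of $S$. When $S$ is random, the notation refers to these deterministic functions evaluated at $S$.

\begin{Lemma}[Standard bounds]
For all sets $S,S'$, all $x\in Q$ and all $k\ge2$,
\begin{gather}
\chi_p^S(x)\le1+p\sum_{y\sim x}\chi_p^S(y),\label{step}\\
\chi_p^S(x)-\chi_p^{S\cup S'}(x)\le\chi(p)\sum_{w\in S'}\tau_p(x,w),\qquad
\bar\chi_p^S-\bar\chi_p^{S\cup S'}\le\chi(p)^2\frac{|S'|}V,\label{delete}\\
\EE_p|\CC^S(x)|^k\le(2k-3)!!\,(\hat\chi_p^S)^{2k-1}.\label{tree}
\end{gather}
If $p'\ge p$ and $m(p'-p)\hat\chi^S_p<1$, then
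\begin{equation}\label{raise}
\chi_{p'}^S(x)\le\frac{\chi_p^S(x)}{1-m(p'-p)\hat\chi_p^S}.
\end{equation}
\end{Lemma}

\begin{proof}
For \eqref{step} and \eqref{delete}, split a self-avoiding open path after its first edge, or at a vertex of $S'$, and apply the BK inequality. The bound \eqref{tree} is the tree-graph inequality \cite{AN}, with each diagram summed from its leaves. Russo's formula and the BK inequality give $\frac{d}{dp}\chi_p^S(x)\le m\chi_p^S(x)\hat\chi_p^S$. Integrating first for the maximum over $x$, and then for each $x$, gives \eqref{raise}.
\end{proof}

\paragraph{The exploration.}
Take a set $R$ and an integer $s>|R|$. Initially the vertices of $R$ are \emph{discovered}. At each step we test the first untested edge, in a fixed order, that has a discovered endpoint. If it is open, both its endpoints are discovered. We stop when $s$ vertices are discovered or no such edge remains.

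At most $n=ms$ edges are tested. Pad the outcomes with independent coin tosses to obtain $\omega_1,\ldots,\omega_n$, and let $(\FF_i)$ be their filtration. Under $\PP_p$ these are independent Bernoulli$(p)$ variables. They determine $\min(|\CC(R)|,s)$, and when $|\CC(R)|<s$ they determine every cluster that meets $R$. We also use the fact that, given $\CC(R)=S$, the edges with no endpoint in $S$ retain their original law.

\paragraph{Exponential tilting.}
Let $B=\sum_{i\le n}\omega_i$. Replacing $p$ by $\tilde p=p(1+u)$ tilts the outcomes by the density $\mathcal L=(\tilde p/p)^B((1-\tilde p)/(1-p))^{n-B}$. When $p,u\to0$, Taylor expansion gives
\begin{equation}\label{LR}
\log\mathcal L=(1+o(1))\,u(B-np)-(1+o(1))\,npu^2/2,
\end{equation}
with deterministic error terms.

\paragraph{Influences.}
Let $F$ be a non-decreasing function of subsets of $Q$, and let $q\in(0,1)$. Suppose that the $i$th tested edge has an undiscovered endpoint $y_i$. Write $\CC^+$ and $\CC^-$ for $\CC(R)$ with this edge declared open and closed, and put
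\[
I_i(F)=\EE_q[F(\CC^+)-F(\CC^-)\mid\FF_{i-1}]\ge0 .
\]
For all other $i$ put $I_i(F)=0$. Summing the increments of the Doob martingale gives
\begin{equation}\label{doob}
\EE_q[F(\CC(R))\mid\FF_n]-\EE_q[F(\CC(R))]=\sum_{i\le n}(\omega_i-q)I_i(F).
\end{equation}
This is an identity between functions of the outcomes, so we may use it under $\PP_p$ for any $p$. The set $\CC^+\setminus\CC^-$ is the cluster of $y_i$ off $\CC^-$, and all edges tested so far touch $\CC^-$. Therefore
\begin{equation}\label{gain}
\EE_q\big[|\CC^+|-|\CC^-|\ \big|\ \FF_{i-1},\CC^-\big]=\chi_q^{\CC^-}(y_i).
\end{equation}

\subsection{No escape from depletion}

Let $V^{-1/3}\ll\eta\ll1$, and write $p_0=p_c(1-\eta)$ and $\chi_0=\chi(p_0)=(1+o(1))/\eta$. The next proposition replaces the parabolic drift. It is proved in Section \ref{sec-dep}.

\begin{Proposition}[Depletion]\label{prop-dep}
The following hold uniformly over all sequences $x_1,\ldots,x_s$ of distinct vertices, where $S_j=\{x_1,\ldots,x_j\}$.\\
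{\rm(a)} $\sum_{j=1}^s\chi_{p_0}^{S_{j-1}}(x_j)^2\le V(\chi_0-\bar\chi_{p_0}^{S_s})+o(s\chi_0^2)$.\\
{\rm(b)} If $s/(\eta V)\to a\in(0,\infty)$, then $\bar\chi_{p_0}^{S_s}/\chi_0\ge1/(1+a)-o(1)$.
\end{Proposition}

Take $q=p_0$ and $F(S)=|S|$ in \eqref{doob}, and define
\[
J_i=I_i(F)/\chi_0,\qquad X=\sum_{i\le n}\omega_iJ_i,\qquad W=\sum_{i\le n}J_i .
\]
The weight $J_i$ is $\FF_{i-1}$-measurable. By \eqref{gain} it is at most $\chi_{p_0}^S(y_i)/\chi_0\le1$, where $S$ is the set discovered before test $i$.

On the event $\{|\CC(R)|\ge s\}$, the left side of \eqref{doob} is at least $s-|R|\chi_0$, so that
\begin{equation}\label{terminal}
X-p_0W\ge s/\chi_0-|R|.
\end{equation}
This inequality plays the role of the positive terminal value in \cite{HKL}. On the same event, list the vertices as $x_1,\ldots,x_s$ in order of discovery, starting with $R$. Each non-zero term of $X$ belongs to the discovery of a vertex. By Cauchy--Schwarz and Proposition \ref{prop-dep}(a),
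\begin{equation}\label{CS}
\frac{X^2}s\le\sum_{i\le n}\omega_iJ_i^2\le\frac V{\chi_0}\Big(1-\frac{\bar\chi_{p_0}^{S_s}}{\chi_0}\Big)+o(s).
\end{equation}

\begin{Proposition}[The tilted upper bound]\label{prop-upper}
Let $p=p_c(1+\eps)$, assume \eqref{range}, and define $\theta$ by \eqref{theta}. If $|R|=o(\theta s)$, then
\[
\PP_p(|\CC(R)|\ge s)\le\e^{-(1-o(1))\theta^2s/2}.
\]
\end{Proposition}

\begin{proof}
Put $\rho=s/V$. By \eqref{range}, both $\rho$ and $|\eps|$ are $O(\theta)$. Hence $V^{-1/3}\ll\theta\ll1$ and $\theta^2s\to\infty$. Fix a large $K$ and take $\eta=K\theta$. Passing to a subsequence, assume that $\rho/\eta\to a$, where $0\le a=O(1/K)$.

On $\{|\CC(R)|\ge s\}$, we obtain from \eqref{terminal}, \eqref{CS} and Proposition \ref{prop-dep}(b) that
\begin{equation}\label{two}
p_0W\le X-(1-o(1))\eta s,\qquad X\le s\big((1+a)^{-1/2}+o(1)\big).
\end{equation}
If $a=0$, the second bound follows simply from $X\le s$.

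Since $0\le J_i\le1$, we have $\EE_p[\e^{\theta\omega_iJ_i}\mid\FF_{i-1}]\le\exp(p(\e^\theta-1)J_i)$. Consequently
\[
\EE_p\big[\e^{\theta X-cp_0W}\big]\le1,\qquad\text{where}\quad
c=(\e^\theta-1)\frac p{p_0}=\theta\big(1+\tfrac12\theta+\eps+\eta+o(\theta)\big).
\]
For large $K$ we have $c>\theta$. By \eqref{two}, on $\{|\CC(R)|\ge s\}$,
\begin{align*}
\theta X-cp_0W&\ge(1-o(1))c\eta s-(c-\theta)X\\
&\ge\theta s\Big[\eta-\big(\tfrac12\theta+\eps+\eta\big)(1+a)^{-1/2}-o(\theta)\Big].
\end{align*}
Now $(1+a)^{-1/2}=1-a/2+O(K^{-2})$ and $a\eta=\rho+o(\theta)$. So the bracket equals
\[
\tfrac12\rho-\eps-\tfrac12\theta+O(\theta/K)=\tfrac12\theta+O(\theta/K),
\]
with an implicit constant independent of $K$. Apply Markov's inequality and let $K\to\infty$.
\end{proof}

\begin{Corollary}[Roots for the giant]\label{cor-roots}
Let $p=p_c(1+\eps)$ with $V^{-1/3}\ll\eps\ll1$, and put $\Lambda=\eps^3V$. There is a deterministic set $R$ with $|R|\le\lceil\Lambda^{1/4}/\eps\rceil$ such that $\CC_1\subseteq\CC(R)$ whp and $|\CC(R)|=(2+\op(1))\eps V$.
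\end{Corollary}

\begin{proof}
A sample of $\lceil\Lambda^{1/4}/\eps\rceil$ independent uniform vertices meets $\CC_1$ whp, by Theorem \ref{thm-LLN}. By averaging, so does some deterministic $R$ of at most this size. As $|R|=o(\eps^2V)$, Proposition \ref{prop-upper} applies with $s=\lceil(2+\delta)\eps V\rceil$ for each fixed $\delta>0$.
\end{proof}

\subsection{What remains after the giant}\label{sec-remains}

In this subsection $p=p_c(1+\eps)$ with $V^{-1/3}\ll\eps\ll1$. By \eqref{gain}, the influence of an edge on the giant is a susceptibility in the complement of the giant. The following duality estimate, proved in Section \ref{sec-dual}, bounds it.

\begin{Proposition}[The complement is subcritical]\label{prop-dual}
For each fixed $\delta>0$, whp $\hat\chi_p^{\CC_1}\le(1+\delta)/\eps$.
\end{Proposition}

Take $R$ from Corollary \ref{cor-roots}, and set
\[
Z=|\CC(R)|,\qquad\sigma=\sqrt{2V/\eps},\qquad\xi_m=(Z-\mu)/\sigma,\qquad f_T(x)=\max(-T,\min(x,T)).
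\]
Choose $s=(2+o(1))\eps V$ so that $\PP_p(Z\ge s)\to0$. For $p'>p$, couple the configurations by \emph{sprinkling}, that is, by adding each edge independently with probability $(p'-p)/(1-p)$. Write $Z(p')$ for $|\CC(R)|$ in the larger configuration. We prove the next proposition in Section \ref{sec-shift}.

\begin{Proposition}[Spread and shift]\label{prop-shift}
{\rm(a)} $Z-|\CC_1|=\op(\sigma)$.\\
{\rm(b)} For each fixed $T>0$, $\limsup_{m\to\infty}\Var f_T(\xi_m)\le1$.\\
{\rm(c)} For each fixed $t>0$, with $p_t=p(1+t/\sqrt{2\eps V})$, we have $Z(p_t)-Z\ge(t-\op(1))\sigma$.
\end{Proposition}

\subsection{Completion of the proofs}

\paragraph{Proof of Theorem \ref{thm-tail}.}
The claimed exponent is $\theta^2s/2$, which tends to infinity. A sample of $\lceil V/s\rceil$ uniform vertices meets a given set of at least $s$ vertices with probability at least $1-1/\e$. So there is a set $R$ with $|R|\le\lceil V/s\rceil$ and
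\[
\PP_p(|\CC(R)|\ge s)\ge(1-1/\e)\,\PP_p(|\CC_1|\ge s).
\]
Since $s\gg V^{2/3}$ and $s/V=O(\theta)$, we have $|R|=o(\theta s)$. Proposition \ref{prop-upper} gives the upper bound.

For the lower bound fix $\delta>0$, and put $\tilde\eps=(1+\delta)s/(2V)$, $\tilde p=p_c(1+\tilde\eps)$ and $s'=\lceil(1+2\delta)s\rceil$. Take $R$ from Corollary \ref{cor-roots} at $\tilde p$, and explore with cut-off $s'$. The event
\[
E=\Big\{|\CC(R)|<s',\ \max_{x\in R}|\CC(x)|\ge s\Big\}
\]
is determined by the $n=ms'$ outcomes, and $\PP_{\tilde p}(E)\to1$.

Write $\tilde p=p(1+u)$. Then $u=(1+O(\delta))\theta$ and $np=(1+o(1))s'$. Under $\PP_{\tilde p}$, the variable $B-np$ has mean $npu$ and variance $O(np)$, and $npu^2\to\infty$. By \eqref{LR} and Chebyshev's inequality, $\log\mathcal L\le(1+\delta)npu^2/2$ with $\PP_{\tilde p}$-probability tending to one. Hence, for large $m$,
\[
\PP_p(|\CC_1|\ge s)\ge\EE_{\tilde p}[\mathcal L^{-1}\one_E]\ge\tfrac12\e^{-(1+O(\delta))\theta^2s/2}.
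\]
Letting $\delta\downarrow0$ finishes the proof. \qed

\paragraph{Proof of Theorem \ref{thm-CLT}.}
We use the notation of Section \ref{sec-remains}. Let $\zeta_m=(|\CC_1|-\mu)/\sigma$. By Proposition \ref{prop-shift}(a,b), $\zeta_m-\xi_m=\op(1)$ and $\limsup\Var f_T(\zeta_m)\le1$. Zero is a median of $f_T(\zeta_m)$, and a median lies within one standard deviation of the mean. Thus $\limsup\EE f_T(\zeta_m)^2\le2$ for every $T$, and $(\zeta_m)$ is tight.

Since $np=(2+o(1))\eps V\to\infty$, the variable $M_m=(B-np)/\sqrt{2\eps V}$ is asymptotically standard normal. Let $(\xi,M)$ be the limit in distribution of $(\xi_m,M_m)$ along any convergent subsequence. Letting $T\to\infty$ above shows that $\EE\xi^2\le2$ and $\Var\xi\le1$. Moreover, zero is a median of $\xi$.

Fix $t>0$ and tilt from $p$ to $p_t$. By \eqref{LR}, $\mathcal L=\exp(tM_m-t^2/2+\op(1))$. These densities and their limit all have mean one, so they are uniformly integrable. In particular $\PP_{p_t}(Z\ge s)\to0$. As $\min(Z,s)$ is a function of the outcomes, along our subsequence
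\[
\EE_{p_t}f_T\big((Z-\mu)/\sigma\big)\longrightarrow\EE\big[f_T(\xi)\e^{tM-t^2/2}\big].
\]
By Proposition \ref{prop-shift}(c), this limit is at least $\EE f_T(\xi+t)$. Letting $T\to\infty$ gives
\[
\EE\big[\xi\,(\e^{tM-t^2/2}-1)\big]\ge t.
\]
As $t\downarrow0$, $(\e^{tM-t^2/2}-1)/t\to M$ in $L^2$. Therefore $\EE[\xi M]\ge1$, and
\[
\Var(\xi-M)=\Var\xi+1-2\EE[\xi M]\le0 .
\]
So $\xi-M$ is constant, and the constant is zero because zero is a median of $\xi$. \qed

\section{Depletion: Proof of Proposition \ref{prop-dep}}\label{sec-dep}

Both parts follow from one estimate on pivotal edges. For $x\sim v$, declare the edge $xv$ closed and let $N^S(x,v)=|\CC^S(x)|\,|\CC^S(v)|$ if these two clusters are then distinct, and $N^S(x,v)=0$ otherwise. This counts the ordered pairs $(y,z)$ for whose connection off $S$ the edge is pivotal, in the direction from $x$ to $v$. It is independent of the state of $xv$. Put
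\[
\Gamma_p^S(x)=p\sum_{v\sim x}\EE_pN^S(x,v).
\]

\begin{Lemma}[Pivotal edges at a vertex]\label{lem-piv}
Uniformly in $p\le p_0$, $S$ and $x$, we have $\Gamma_p^S(x)\ge\chi_p^S(x)^2-o(\chi_0^2)$.
\end{Lemma}

\begin{proof}
If $\CC^S(x)$ and $\CC^S(v)$ are non-empty and distinct, then $xv$ is closed. Conditioning on $A=\CC^S(x)$ and using \eqref{delete}, we therefore get
\[
\EE_pN^S(x,v)\ge\EE_p\big[|A|\,\chi_p^{S\cup A}(v)\big]
\ge\chi_p^S(x)\chi_p^S(v)-\chi(p)\sum_w\tau_p(v,w)\,\EE_p\big[|A|\one_{\{w\in A\}}\big].
\]
The tree-graph bound for three points gives $\EE_p[|A|\one_{\{w\in A\}}]\le\chi(p)\sum_b\tau_p(x,b)\tau_p(b,w)$. So the subtracted term is at most $\chi_0^2\nabla_{p_0}(x,v)$. This is $o(\chi_0^2)$ by Theorem \ref{thm-sub}(b), since $\chi_0^3\ll V$.

Sum over $v\sim x$, and use $mp=O(1)$ and \eqref{step}. This yields
\[
\Gamma_p^S(x)\ge\chi_p^S(x)\big(\chi_p^S(x)-1\big)-o(\chi_0^2).
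\]
Finally, $\chi_p^S(x)\le\chi_0=o(\chi_0^2)$.
\end{proof}

\paragraph{Proof of part (a).}
The quantity $V(\bar\chi_p^S-\bar\chi_p^{S\cup\{x\}})$ is the expected number of ordered pairs connected off $S$ but not off $S\cup\{x\}$. If $xv$ is open, every pair counted by $N^S(x,v)$ is of this kind. No pair is counted for two open edges $xv$, because a self-avoiding path leaves $x$ at most once. Hence
\[
V\big(\bar\chi_p^S-\bar\chi_p^{S\cup\{x\}}\big)\ge\Gamma_p^S(x).
\]
Take $p=p_0$, $S=S_{j-1}$ and $x=x_j$, apply Lemma \ref{lem-piv}, and sum over $j$. \qed

\paragraph{Proof of part (b).}
Write $S=S_s$. Russo's formula, Lemma \ref{lem-piv} and Cauchy--Schwarz give, for $p\le p_0$,
\[
p\frac{d}{dp}\bar\chi_p^S=\frac1V\sum_x\Gamma_p^S(x)\ge(\bar\chi_p^S)^2-o(\chi_0^2).
\]
Fix $K>\max(a,1)$, and let $g(t)=\eta\,\bar\chi^S_{p_c(1-t\eta)}$ for $1\le t\le K$. Then $g'\le-g^2+o(1)$ uniformly on this interval. By \eqref{delete} and Theorem \ref{thm-sub}(c),
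\[
g(t)\ge g(K)\ge\frac1K-\frac a{K^2}-o(1).
\]
In particular $g$ is bounded away from zero, so $(1/g)'\ge1-o(1)$. Integrating,
\[
\frac1{g(1)}\le\frac{K^2}{K-a}-(K-1)+o(1)=1+\frac{aK}{K-a}+o(1).
\]
Let $K\to\infty$ and recall that $\eta\chi_0\to1$. \qed

\section{The complement of the giant: Proof of Proposition \ref{prop-dual}}\label{sec-dual}

Fix $K\ge20$ and take $\eta=K\eps$ in the definitions of $p_0$ and $\chi_0$. Call a set $S$ \emph{depleting} if
\[
\hat\chi_{p_0}^S/\chi_0\le1-2/K+8/K^2 .
\]
Supersets of depleting sets are depleting. By \eqref{raise}, for large $m$ every depleting set satisfies
\begin{equation}\label{depleting}
\frac1{\hat\chi_p^S}\ge K\eps\Big(1+\frac2K-\frac8{K^2}\Big)-(K+1)\eps-o(\eps)\ge\Big(1-\frac9K\Big)\eps .
\end{equation}
As $K$ is arbitrary, it suffices to show that $\CC_1$ is depleting whp. We first prove this for the average susceptibility. We then pass to the maximum. By taking subsequences, we may treat the cases $\eps\le m^{-2}$ and $\eps>m^{-2}$ separately.

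\subsection{Depletion on average}

\begin{Lemma}[Average depletion by the giant]\label{lem-av}
Under $\PP_p$, we have $\bar\chi_{p_0}^{\CC_1}/\chi_0\le1-2/K+5/K^2+\op(1)$.
\end{Lemma}

\begin{proof}
Explore from the set $R$ of Corollary \ref{cor-roots} with cut-off $s=\lfloor(2-1/K)\eps V\rfloor$. Whp $|\CC(R)|\ge s$, and then $X-p_0W\ge(1-o(1))\eta s$ by \eqref{terminal}.

The martingale $X-pW$ has mean zero and variance at most $pms$. It is therefore $\op(\eta s)$, because $\eta^2s\to\infty$. Subtracting, $(p-p_0)W\ge(1-\op(1))\eta s$, and so
\[
X=pW+\op(s)\ge\Big(\frac K{K+1}-\op(1)\Big)s .
\]
We now read \eqref{CS} as a lower bound on the depletion. As $S_s\subseteq\CC(R)$,
\[
1-\frac{\bar\chi_{p_0}^{\CC(R)}}{\chi_0}\ge\frac{2-1/K}K\Big(\frac K{K+1}\Big)^2-\op(1)\ge\frac2K-\frac5{K^2}-\op(1).
\]
By Corollary \ref{cor-roots} and Theorem \ref{thm-LLN}, $|\CC(R)\setminus\CC_1|=\op(\eps V)$. By \eqref{delete}, replacing $\CC(R)$ by $\CC_1$ changes the left side by $\op(1)$.
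\end{proof}

\subsection{The case $\eps\le m^{-2}$}

Let $\pi_j(x,y)$ be the $j$-step transition probability of non-backtracking random walk on $Q$. There is $m_0=O(m\log m)$ such that
\[
\tfrac12\big(\pi_{m_0}(x,y)+\pi_{m_0+1}(x,y)\big)\le(1+o(1))/V
\]
uniformly in $x,y$; see \cite{FH,HN}.

There are $m(m-1)^{i-1}$ non-backtracking paths of length $i\ge1$ from a given vertex. By Theorem \ref{thm-sub}(a), $m(m-1)^{i-1}p_0^i\le1+o(1)$ uniformly in $i\le m_0+1$. Split every self-avoiding open path of length at least $j$ after $j$ steps. The BK inequality gives
\[
\chi_{p_0}^S(x)\le(1+o(1))\Big(j+\sum_y\pi_j(x,y)\chi_{p_0}^S(y)\Big),\qquad j\in\{m_0,m_0+1\}.
\]
Averaging the two bounds, $\hat\chi_{p_0}^S\le(1+o(1))(m_0+1+\bar\chi_{p_0}^S)$ uniformly in $S$. In the present case $m_0=o(\chi_0)$. So Lemma \ref{lem-av} shows that $\CC_1$ is depleting whp. \qed

\subsection{The case $\eps>m^{-2}$}\label{sec-large}

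Put $\eps'=K\eps/(K+1)$ and $p'=p_c(1+\eps')$. Let $L_k$ be the set of vertices whose cluster at parameter $p'$ has size at least $k$. We show that $L_{m^6}$ is depleting, and that sprinkling up to $p$ merges it into one cluster.

Let $k=m^\ell$ for a fixed integer $\ell\ge6$. Whp $L_k$ contains the largest cluster at $p'$. Since $\eta=(K+1)\eps'$, Lemma \ref{lem-av} applies with $\eps'$ and $K+1$ and the same $p_0$. Together with transitivity and Theorem \ref{thm-LLN}, it gives, for all $y$ and large $m$,
\begin{equation}\label{means}
\EE\big[\chi_{p_0}^{L_k}(y)\big]/\chi_0\le1-2/K+7/K^2+o(1),\qquad\PP(y\in L_k)\ge m^{-2}.
\end{equation}

\paragraph{Step 1: Concentration.}
We use the following consequence of \cite[Theorem 6.7]{BLM}. Let $Y$ be a function of independent bits. If in every configuration the squared changes of $Y$ under single flips sum to at most $v$, then
\begin{equation}\label{conc}
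\PP(|Y-\EE Y|>t)\le2\e^{-t^2/(2v)}.
\end{equation}

Suppose that $Y=F(L_k)$, where adding a vertex $w$ to any set changes $F$ by at most $b(w)$. Flipping one edge changes the membership in $L_k$ of at most $2k$ vertices. The membership of a given $w$ is changed by at most $km$ different flips. Indeed, if $w\notin L_k$ the edge must touch $\CC(w)$, and if $w\in L_k$ it must belong to any fixed open tree on $k$ vertices containing $w$. So \eqref{conc} holds with
\[
v=2k^2m\,\|b\|_\infty\|b\|_1 .
\]

Let $D^j$ be the $j$-step kernel of simple random walk on $Q$, with $j=4\ell+20$. As $j$ is even, $D^j(x,y)\le D^j(x,x)\le(j-1)!!\,m^{-j/2}$. First take
\[
F_x(L)=\chi_0^{-1}\sum_yD^j(x,y)\chi_{p_0}^L(y).
\]
By \eqref{delete} we may use $b(w)=\sum_yD^j(x,y)\tau_{p_0}(y,w)$. Then $\|b\|_1=\chi_0\le m^2$ and $\|b\|_\infty=O(m^{2-j/2})$, so $v=O(m^{-5})$. By \eqref{conc} and a union bound, whp $F_x(L_k)\le\EE F_x(L_k)+1/m$ for all $x$. Iterating \eqref{step} $j$ times gives $\chi_{p_0}^L(x)/\chi_0\le F_x(L)+o(1)$, uniformly in $x$ and $L$. With \eqref{means}, we conclude that
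\begin{equation}\label{Ldep}
\text{for each fixed }\ell\ge6,\text{ the set }L_{m^\ell}\text{ is depleting whp.}
\end{equation}

Next take $\ell=6$, so that $j=44$, and $F_x(L)=\sum_{y\in L}D^{44}(x,y)$. Now $v=O(m^{-9})$, while $\EE F_x(L_k)\ge m^{-2}$ by \eqref{means}. So whp $F_x(L_k)>0$ for all $x$, and hence
\begin{equation}\label{dense}
\text{whp every vertex is within graph distance }44\text{ of }L_{m^6}.
\end{equation}

\paragraph{Step 2: No clusters of intermediate size.}
We still work at $p'$. Let $R'$ contain each vertex with probability $m^{-449}$, independently of each other and of the edges. Every cluster of size at least $m^{451}$ meets $R'$, except with probability at most $V\e^{-m^2}$. By \eqref{Ldep}, $\CC(R')$ is therefore depleting whp.

Condition on $R'$ and on $\CC(R')=S$, with $S$ depleting. By \eqref{depleting}, $\hat\chi_{p'}^S\le2m^2$. Markov's inequality and \eqref{tree} for the $m$th moment give
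\[
\PP_{p'}\big(|\CC^S(x)|\ge m^6\big)\le\big(2m\cdot4m^4/m^6\big)^m=o(1/V).
\]
So whp every cluster of size at least $m^6$ meets $R'$. On the other hand, given the edges, $R'$ meets a specified cluster of size at most $m^{448}$ with probability at most $1/m$. It follows that
\begin{equation}\label{gap}
\text{whp every cluster contained in }L_{m^6}\text{ has more than }m^{448}\text{ vertices.}
\end{equation}

\paragraph{Step 3: Sprinkling.}
Condition on a configuration at $p'$ satisfying \eqref{dense} and \eqref{gap}, and write $L=L_{m^6}$. Divide the clusters in $L$ into two non-empty classes. Let $u$ be the number of clusters in the class that has fewer. For a given $u$ there are at most $V^u$ such divisions.

Give each vertex of $Q$ the class of a nearest vertex of $L$. Both parts of $Q$ then have at least $um^{448}$ vertices. By the edge-isoperimetric inequality for the hypercube, at least $um^{448}$ edges join them. By \eqref{dense}, each such edge extends at both ends, by at most $44$ steps, to a walk between the two classes of clusters. For large $m$ each walk meets at most $m^{90}$ of the walks. So we can select $um^{358}$ disjoint ones, each of length at most $89$.

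Sprinkling from $p'$ to $p$ adds each edge with probability at least $m^{-4}$. It thus opens each selected walk with probability at least $m^{-356}$, independently. The probability that some division is not bridged is at most $\sum_{u\ge1}V^u\e^{-um^2}=o(1)$.

Hence whp $L$ lies in a single cluster at $p$. By Theorem \ref{thm-LLN}, whp $|L|\ge\eps V$ and this cluster is $\CC_1$. By \eqref{Ldep}, $\CC_1$ is depleting whp. This completes the proof of Proposition \ref{prop-dual}. \qed

\section{Spread and shift: Proof of Proposition \ref{prop-shift}}\label{sec-shift}

We return to the notation of Section \ref{sec-remains}. By Proposition \ref{prop-dual}, there is a sequence $\delta_m\to0$ such that the family
\[
\GG=\big\{S\subseteq Q:\ \hat\chi_p^S\le(1+\delta_m)/\eps\big\}
\]
contains $\CC_1$ whp. It is closed under taking supersets, so it also contains $\CC(R)$ whp.

\paragraph{Proof of part (a).}
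Whp the largest cluster is unique. Condition on the event that it is unique and equal to a given $S\in\GG$. The configuration off $S$ is then percolation conditioned on the decreasing event that all its clusters are smaller than $S$. By the Harris inequality, the conditional mean of $|\CC(R)\setminus S|$ is at most
\[
|R|\,\hat\chi_p^S=O(\Lambda^{1/4}\eps^{-2}).
\]
This is $o(\sigma)$, because $\sigma=\sqrt{2\Lambda}\,\eps^{-2}$. Since $\CC_1\subseteq\CC(R)$ whp, Markov's inequality gives the claim. \qed

\paragraph{Proof of part (b).}
We have no rate for $\PP_p(\CC(R)\notin\GG)$, but the monotonicity of $\GG$ makes one unnecessary. Define the non-decreasing functions
\[
H(S)=\one_{\{S\in\GG\}},\qquad F(S)=\Big(T+f_T\big((|S|-\mu)/\sigma\big)\Big)H(S).
\]
Distinguishing whether or not $\CC^-\in\GG$, we see that
\[
F(\CC^+)-F(\CC^-)\le2T\big(H(\CC^+)-H(\CC^-)\big)+H(\CC^-)\frac{|\CC^+|-|\CC^-|}\sigma .
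\]
Take influences with $q=p$. By \eqref{gain} and the definition of $\GG$,
\[
0\le I_i(F)\le2T\,I_i(H)+\frac{1+\delta_m}{\eps\sigma}.
\]
By \eqref{doob}, $\Var\EE_p[F(\CC(R))\mid\FF_n]=p(1-p)\sum_i\EE_p[I_i(F)^2]$, and likewise for $H$. Minkowski's inequality therefore gives
\[
\Big(\Var\EE_p[F(\CC(R))\mid\FF_n]\Big)^{1/2}\le2T\big(\Var H(\CC(R))\big)^{1/2}+\frac{(1+\delta_m)\sqrt{np}}{\eps\sigma}=1+o(1).
\]
Here we used that $H(\CC(R))=1$ whp, that $np=(2+o(1))\eps V$, and that $\eps\sigma=\sqrt{2\eps V}$.

On the event $\{Z<s,\ \CC(R)\in\GG\}$, which holds whp, the conditional expectation equals $T+f_T(\xi_m)$. Both variables lie in $[0,2T]$, so their variances differ by $o(1)$. \qed

\paragraph{Proof of part (c).}
Let $S$ be the set $\CC(R)$ at parameter $p$. We work on the event that $|S|\le3\eps V$ and $\hat\chi_p^S\le2/\eps$, which holds whp.

Sprinkle with probability $q$. Let $N(q)$ be the total size of the $p$-clusters outside $S$ that are joined to $S$ by a sprinkled edge. If $d(C)$ denotes the number of edges between such a cluster $C$ and $S$, then
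\[
h(q):=\EE[N(q)\mid S]=\EE\Big[\sum_C|C|\big(1-(1-q)^{d(C)}\big)\ \Big|\ S\Big],
\]
where the sum runs over all $p$-clusters outside $S$. The function $h$ is concave and $h(0)=0$. We bound it from below at a large value of $q$ by the law of large numbers, and then use concavity.

Fix a small $\gamma>0$, and put $p'=p_c(1+(1+\gamma)\eps)$ and $q'=(p'-p)/(1-p)=(1+o(1))\gamma\eps/m$. By Theorem \ref{thm-LLN}, whp the largest cluster at $p'$ contains the one at $p$, and therefore meets $R$. Hence $Z(p')-Z\ge(2\gamma-\op(1))\eps V$. As $Z(p')-Z\ge0$, the same bound holds for its conditional mean given $S$.

The vertices gained at $p'$ form the union of the $p'$-clusters off $S$ of the outer endpoints of the sprinkled boundary edges. By \eqref{raise},
\[
\EE[Z(p')-Z\mid S]\le h(q')+q'\sum_{x\in S}\sum_{y\sim x}\big(\chi_{p'}^S(y)-\chi_p^S(y)\big)\le h(q')+O(\gamma^2)\eps V .
\]
Thus $h(q')\ge(2\gamma-O(\gamma^2)-\op(1))\eps V$.

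Now take $q=(p_t-p)/(1-p)=(1+o(1))t/(m\sqrt{2\eps V})$. Since $\Lambda\to\infty$, we have $q\le q'$ for large $m$, so that $h(q)\ge(q/q')h(q')$. As $\gamma$ is arbitrary,
\begin{equation}\label{meanshift}
h(q)\ge(t-\op(1))\sigma .
\end{equation}

It remains to show that $N(q)$ is concentrated given $S$. For $x\notin S$, let $A_x$ be the increasing event that $x$ is counted by $N(q)$. If $A_x$ and $A_z$ occur and $x,z$ lie in different $p$-clusters, then they occur disjointly. The BK inequality bounds the expected number of such pairs by $h(q)^2$. For pairs in the same cluster, sum over the sprinkled edge and use \eqref{tree}. This gives
\[
\Var(N(q)\mid S)\le qm|S|\max_y\EE_p|\CC^S(y)|^2=O\big(\sqrt{\eps V}\,\eps^{-3}\big)=O(\sigma^2\Lambda^{-1/2}).
\]
Since $Z(p_t)-Z\ge N(q)$, the claim follows from \eqref{meanshift} and Chebyshev's inequality. \qed

\end{document}
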